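\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bW}{\boldsymbol W}
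\newcommand{\bP}{\boldsymbol P}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\bres}{\boldsymbol\varrho}
\newcommand{\E}{\boldsymbol\varepsilon_\Gamma}
\newcommand{\Lts}{\boldsymbol L^2_\sigma(\Gamma)}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\Att}{\mathcal A}
\newcommand{\grad}{\nabla_\Gamma}
\newcommand{\divg}{\operatorname{div}_\Gamma}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\numberwithin{equation}{section}

\begin{document}

\title[Laminar long-time behavior under torque and rotation]
{Laminar long-time behavior of the\\ tangential surface Navier--Stokes
equation\\ under torque and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tangential Navier--Stokes equation with variable viscosity
on a closed surface, driven by a steady force of arbitrary size. If the
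force has a nonzero Killing component, the attractor is known to be
empty. We prove that modulo Killing fields it is a single point:
solutions with the same Killing component synchronize exponentially,
and all solutions approach one zonal flow, which solves a linear
problem. This holds at every Reynolds number if the surface has no flat
band and no stationary Rossby wave. In genus zero, both conditions are
necessary for uniform synchronization. The same mechanism reduces the
attractor to a point on rapidly rotating surfaces of any genus, which
need not have any symmetry. On the three-sphere it shows that, for
almost every steady force, all Leray--Hopf solutions are eventually
regular and have the same limit modulo Killing fields.
\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{incompressible tangential surface Navier--Stokes
equation} \cite{JOR} with a time-independent force, that is,
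\begin{align}
&\partial_t\bu+(\bu\cdot\grad)\bu-2\bP_\Gamma\divg(\nu\,\E(\bu))
+\grad p=\bff,\label{ns}\\
&\divg\bu=0,\qquad \bu(0)=\bu_0,\label{ns2}
\end{align}
on a smooth, closed, connected surface $\Gamma\subset\R^3$. The
unknowns are the tangential velocity $\bu$ and the pressure $p$. By
$\bP_\Gamma$ we denote the projection on the tangent plane, by $\grad$
the covariant derivative, and by $\E(\bu)$ the symmetric part of
$\grad\bu$. The viscosity $\nu>0$ may vary from point to point.
Equations of this kind are used for fluid membranes and films, and for
the outer layers of planets and stars.

Viscosity does not act on \emph{Killing fields}, the solutions of
$\E(\bk)=\boldsymbol 0$. One therefore splits
$\bu=\bu_K+\bu_{NK}$ and $\bff=\bff_K+\bff_{NK}$ into Killing and
non-Killing components. On a surface of revolution, $\bu_K$ measures
the angular momentum of the fluid and $\bff_K$ the applied torque.

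For $\bff=\boldsymbol 0$ and constant viscosity, solutions converge to
Killing fields \cite{PSW,SW}. The forced problem was taken up by
Poiatti and Stefanelli \cite{PS}. They proved global well-posedness and
constructed generalized attractors under structural assumptions on a
velocity-dependent force. For a force which depends on position only,
their analysis has two outcomes. If $\bff_K=\boldsymbol 0$, there is an
unbounded \emph{$\sigma$-attractor}, a countable union of
finite-dimensional compact sets. If $\bff_K\ne\boldsymbol 0$, every
solution is unbounded and the attractor is empty
\cite[Section~3.3]{PS}. When Killing fields exist, the second case
covers an open and dense set of forces, and the fate of $\bu_{NK}$ in
this case was left undetermined.

Our purpose is to determine it. One could expect $\bu_{NK}$ to be as
complicated as a forced planar flow, which can be chaotic
\cite{Cadiot}. We find the opposite. \emph{Any nonzero torque, however
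small, makes the flow laminar, regardless of the viscosity and of the
size of the force.} More precisely, Theorem \ref{thm:torque} states
that
\[
\bu(t)=\bu_K(0)+t\bff_K+\bU+o(1)\qquad\text{as }t\to\infty,
\]
where $\bU$ is a zonal flow which does not depend on $\bu_0$ and
depends linearly on $\bff_{NK}$. Two solutions with the same Killing
component approach each other exponentially fast. For
$\bff_K=\boldsymbol 0$, Theorem \ref{thm:ends} shows that the
$\sigma$-attractor has exactly one point over each large multiple of a
Killing field.

These results rest on two geometric conditions: the Gaussian curvature
does not vanish on an open set, and rigid rotation supports no
stationary Rossby wave. The conditions hold on the sphere, on all
spheroids, and on all circular tori (Proposition \ref{prop:ex}).
Neither can be dropped (Theorem \ref{thm:sharp}). In genus zero we thus
obtain a characterization of the surfaces on which angular momentum
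enforces laminar behavior (Corollary \ref{cor:iff}).

The closest earlier results concern the Coriolis force. Al-Jaboori and
Wirosoetisno \cite{AW} and Wirosoetisno \cite{Wiro} proved that fast
rotation reduces the global attractor to a point on the $\beta$-plane
and on the round sphere; see also \cite{FKM}. They work with constant
viscosity and with explicit expansions in Fourier modes or spherical
harmonics. For the Euler equation, time averages are known to be nearly
zonal on the sphere and on certain surfaces of revolution
\cite{CM,Taylor}. The unforced viscous problem on the rotating sphere
is treated in \cite{SSW}. Theorem \ref{thm:coriolis} obtains the
one-point attractor with no symmetry of the surface, in any genus, for
variable viscosity and square integrable forces.

The method is not confined to two dimensions. Theorem \ref{thm:S3}
shows that on $\Sp^3$, for almost every value of $\bff_K$ and every
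$\bff_{NK}$, all Leray--Hopf solutions become strong and converge to
one profile modulo Killing fields. In contrast with regularity results
for rapidly rotating fluids such as \cite{BMN}, no parameter is assumed
to be large or small.

All convergence results follow from one criterion, Theorem
\ref{thm:crit}. It concerns the equation with a large skew-symmetric
term $\Omega L$, and asks that the $H^1$ eigenvectors of $L$ exchange
no energy with the kernel of $L$. The absence of such an exchange
between waves and geostrophic flows goes back to Greenspan
\cite{Greenspan}. The idea that only $H^1$ eigenvectors matter in the
presence of diffusion is due to Constantin, Kiselev, Ryzhik, and
Zlato\v{s} \cite{CKRZ}, in the linear setting. We combine the two by
passing to the limit in the covariance operator of the solution. This
requires neither a diagonalization of $L$ nor small-divisor estimates.

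Section \ref{sec:not} fixes the notation, and Section \ref{sec:main}
contains all the statements. The results of Sections
\ref{sec:crit}--\ref{sec:S3} are proved in Sections
\ref{pf:crit}--\ref{pf:S3}, in the same order. A perturbation lemma is
recalled in Appendix \ref{app}.

\section{Notation and functional setting}\label{sec:not}

Throughout, $\Gamma$ is a surface as above. In Sections \ref{sec:crit}
and \ref{sec:S3} we also allow the unit sphere
$\Gamma=\Sp^3\subset\R^4$, to which everything up to \eqref{split}
applies as well. Let $\Lts$ be the space of square integrable,
divergence-free tangential fields, with scalar product $(\cdot,\cdot)$
and norm $\norm\cdot$, and let $\bP_0$ be the orthogonal projection
onto it. We always assume
\[
\nu\in W^{1,\infty}(\Gamma),\qquad \nu\ge\nu_*>0,\qquad \bff\in\Lts .
\]
Let $\KK$ be the finite-dimensional space of Killing fields, $H$ its
orthogonal complement in $\Lts$, and $V:=H\cap\boldsymbol H^1(\Gamma)$.
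Then $\bu_K$ and $\bu_{NK}$ are the projections of $\bu$ on $\KK$ and
$H$. We put
\[
a(\bu,\bv):=2\int_\Gamma\nu\,\E(\bu):\E(\bv),\qquad
b(\bu,\bv,\bw):=\int_\Gamma(\bu\cdot\grad)\bv\cdot\bw ,
\]
and call $A:V\to V'$ and $B:V\times V\to V'$ the associated operators.
By Korn's inequality \cite[Theorem~A.3]{SW},
$\norm\bv_V:=a(\bv,\bv)^{1/2}$ is equivalent to the $H^1$ norm on $V$.
We denote by $\lambda_1>0$ the first eigenvalue of $A$. On the
complexification $V_{\mathbb C}$, the forms $(\cdot,\cdot)$ and $a$ are
sesquilinear and $b$ is trilinear. For time-dependent fields we use
\[
\norm\bw_{X(t)}^2:=\sup_{[t,t+1]}\norm\bw^2+\int_t^{t+1}\norm\bw_V^2 .
\]

For divergence-free $H^1$ fields and $\bk\in\KK$ one has
\begin{equation}\label{tri}
\begin{gathered}
b(\bu,\bv,\bw)=-b(\bu,\bw,\bv),\qquad b(\bv,\bk,\bw)=-b(\bw,\bk,\bv),\\
|b(\bu,\bv,\bw)|\le\norm\bu_{L^4}\norm{\grad\bv}\norm\bw_{L^4},
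\end{gathered}
\end{equation}
and $V$ is compactly embedded in $\boldsymbol L^4(\Gamma)$. It follows
that $b(\bu,\bu,\bk)=b(\bk,\bk,\bu)=0$, and that
\[
L_{\bk}\bv:=\bP_0\big((\bk\cdot\grad)\bv+(\bv\cdot\grad)\bk\big)
\]
is a bounded, skew-symmetric operator from $V$ to $H$. With
$\bv:=\bu_{NK}$, problem \eqref{ns}--\eqref{ns2} becomes
\begin{equation}\label{split}
\bu_K(t)=\bu_K(0)+t\bff_K,\qquad
\partial_t\bv+L_{\bu_K(t)}\bv+A\bv+B(\bv,\bv)=\bff_{NK}.
\end{equation}

On a surface, the problem generates a continuous semigroup $S(t)$ on
$\Lts$, which for $t>0$ maps bounded sets to bounded subsets of
$\boldsymbol H^1(\Gamma)$ \cite[Theorem~3.1]{PS}. Let $\bn$ be the unit
normal, $J\bv:=\bn\times\bv$, and
$\omega_{\bv}:=\curl\bv:=-\divg(J\bv)$. For divergence-free $\bv,\bw$
and scalar $\chi$,
\begin{equation}\label{lamb}
\begin{gathered}
(\bv\cdot\grad)\bw+(\bw\cdot\grad)\bv
=\omega_{\bv}J\bw+\omega_{\bw}J\bv+\grad(\bv\cdot\bw),\\
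\curl(\chi J\bv)=\bv\cdot\grad\chi .
\end{gathered}
\end{equation}
In particular, for $\be\in V_{\mathbb C}$ and $\bU\in V$,
\begin{equation}\label{exch}
\re b(\be,\bU,\bar\be)=-\re\int_\Gamma\omega_{\be}\,J\bar\be\cdot\bU .
\end{equation}

Suppose now that $\KK\neq\{\boldsymbol 0\}$. A closed surface in $\R^3$
has points of positive curvature, so it is not a flat torus. Hence the
identity component of its isometry group is a circle, unless $\Gamma$
is a round sphere. In both cases, every nonzero Killing field is a
positive multiple of a field $\bK=\partial_\theta$ whose flow has
minimal period $2\pi$. We call such $\bK$ \emph{normalized}, and the
maps of its flow \emph{rotations}. Away from the zeros of $\bK$, the
metric is
\[
ds^2+r(s)^2d\theta^2 .
\]
Either $\Gamma$ has genus zero, $s\in(0,s_0)$, and $r$ vanishes at the
two poles $s=0,s_0$; or $\Gamma$ has genus one and $r$ is positive and
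$s_0$-periodic. We orient $s$ so that the orthonormal coordinate frame
satisfies $J\bt_s=\bt_\theta$, and write
$\bv=v_s\bt_s+v_\theta\bt_\theta$. The Gaussian curvature is
$\kappa=-r''/r$. Moreover $\omega_{\bK}=2r'$ and
$(\bv\cdot\grad)\bK=r'J\bv$, so that
\begin{equation}\label{LK}
L_{\bK}\bv=\partial_\theta\bv+\bP_0(2r'J\bv),\qquad
\curl L_{\bK}\bv=\partial_\theta\omega_{\bv}+2r''v_s ,
\end{equation}
where $\partial_\theta$ acts on the components. Rotations preserve $H$
and $V$ and commute with $L_{\bK}$.

Fields of the form $\alpha(s)\bK$ are called \emph{zonal}. A field has
\emph{wave number} $m$ if $\partial_\theta\bv=im\bv$. A divergence-free
field with wave number $m\ne0$ has the form
$J\grad(\psi(s)e^{im\theta})$ and is determined by its curl.

\section{Main results}\label{sec:main}

\subsection{A criterion for laminar behavior}\label{sec:crit}

Let $\Gamma$ be a surface or $\Sp^3$. Let $L,M:V\to H$ be bounded and
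skew-symmetric, $\bff\in H$, and $\Omega\in C^1([0,\infty))$. We
consider
\begin{equation}\label{abs}
\partial_t\bv+\Omega(t)L\bv+M\bv+A\bv+B(\bv,\bv)=\bff\quad\text{in }V'.
\end{equation}
A \emph{Leray--Hopf solution} is a solution in
$L^2_{\rm loc}([0,\infty);V)$ which is weakly continuous in $H$ and
satisfies
\begin{equation}\label{ei}
\norm{\bv(t)}^2+2\int_s^t\norm\bv_V^2\le\norm{\bv(s)}^2+2\int_s^t(\bff,\bv)
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t\ge s$. On a surface,
every weak solution satisfies \eqref{ei} with equality.

Let $\NN:=\{\bph\in V: L\bph=\boldsymbol 0\}$. The \emph{laminar
profile} is the unique $\bU\in\NN$ with
\begin{equation}\label{profile}
a(\bU,\bph)=(\bff,\bph)\qquad\forall\bph\in\NN .
\end{equation}
We set $\bg:=\bff-A\bU-B(\bU,\bU)-M\bU\in V'$ and, for $\Omega_1>0$,
\[
\rho(\Omega_1):=\inf_{\by\in V}
\Big(\norm{\bg-L\by}_{V'}+\frac{\norm\by_V}{\Omega_1}\Big).
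\]

\begin{teor}[Criterion]\label{thm:crit}
Assume that $(M\bph,\bph')=0$ for all $\bph,\bph'\in\NN$, and that
\begin{equation}\label{NE}
\re b(\be,\bph,\bar\be)=0\quad\text{whenever }\bph\in\NN,\
\be\in V_{\mathbb C},\ \sigma\in\R,\ L\be=i\sigma\be .
\end{equation}
Then $\rho(\Omega_1)\to0$ as $\Omega_1\to\infty$. Moreover, there are
$\gamma>0$, depending only on $\lambda_1$, a threshold $\Omega_*\ge1$,
and for each $R>0$ a constant $C_R$, such that the following holds
whenever $|\Omega'|\le1$ and $|\Omega|\ge\Omega_1\ge\Omega_*$ on
$[0,\infty)$.
\begin{enumerate}
\item Every Leray--Hopf solution with $\norm{\bv(0)}\le R$ satisfies
\[
\norm{\bv-\bU}_{X(t)}\le C_R\big(e^{-\gamma t}+\rho(\Omega_1)\big)
\qquad\forall t\ge0 .
\]
\item On a surface, any two such solutions satisfy
\[
\norm{\bv_1(t)-\bv_2(t)}\le C_Re^{-\gamma t}\norm{\bv_1(0)-\bv_2(0)}
\qquad\forall t\ge0 .
\]
\item On a surface and for constant $\Omega$, there is exactly one
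steady state $\bv_\Omega$. It attracts bounded sets exponentially, and
$\bv_\Omega\to\bU$ in $V$ as $|\Omega|\to\infty$.
\end{enumerate}
\end{teor}

\begin{osse}[The threshold]
Nothing is assumed about the rest of the spectrum of $L$, and $L$ need
not commute with $A$. The price is that $\Omega_*$ comes from a
compactness argument. We do not obtain an explicit bound for it.
\end{osse}

\subsection{Steady forces on surfaces with Killing fields}\label{sec:kill}

\begin{defi}[Admissible surfaces]
Let $\bK$ be a normalized Killing field on $\Gamma$. A \emph{flat band}
is a nonempty open set on which $\kappa=0$. A \emph{stationary wave} is
a nonzero $\bv\in V$ with zero average over rotations and
$L_{\bK}\bv=\boldsymbol 0$. The surface is \emph{admissible} if it has
neither flat bands nor stationary waves.
\end{defi}

By \eqref{LK}, stationary waves are the nonzero fields
$J\grad\Psi\in V$ with
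\begin{equation}\label{wave}
\Delta_\Gamma\Psi+2\kappa\Psi=0,\qquad \int_0^{2\pi}\Psi\,d\theta=0 .
\end{equation}
On a round sphere, the solutions of \eqref{wave} are spherical
harmonics of degree one, and $J\grad\Psi$ is then a Killing field.
Round spheres are therefore admissible, and the definition does not
depend on $\bK$.

\begin{prop}[Examples]\label{prop:ex}
On a surface of revolution in $\R^3$, stationary waves can only have
wave numbers $\pm1$. All spheroids and all tori of revolution with
circular cross section are admissible.
\end{prop}

In the rest of this subsection, $\bU$ is the profile \eqref{profile}
for $L=L_{\bK}$ and the force $\bff_{NK}$. We shall see that, on an
admissible surface, $\NN$ consists of the zonal fields $\alpha\bK\in V$,
subject in genus one to
\begin{equation}\label{constr}
\int_0^{s_0}rr'\alpha\,ds=0 .
\end{equation}
In genus zero, $\bU=\alpha\bK$ is thus determined by $(\bU,\bK)=0$ and
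\[
\langle\nu\rangle(s)\,r(s)^3\alpha'(s)
=-\int_0^s r\,\langle\bff_{NK}\cdot\bK\rangle ,
\]
where $\langle\cdot\rangle$ is the average over rotations.

\begin{teor}[Nonzero torque]\label{thm:torque}
Let $\Gamma$ be admissible and $\bff_K\ne\boldsymbol 0$, and let $\bK$
be the normalized positive multiple of $\bff_K$. Fix $\bk\in\KK$ and
$R>0$. Consider all initial data $\bu_0,\tilde\bu_0$ whose non-Killing
components have norm at most $R$, and whose Killing components both
equal $\bk+\mu\bff_K$ for some $\mu\ge0$. Then, uniformly in these data
and in $\mu$,
\begin{align}
&\norm{S(t)\bu_0-S(t)\tilde\bu_0}\le Ce^{-\gamma t}\norm{\bu_0-\tilde\bu_0}
\qquad\forall t\ge0,\label{sync}\\
&\norm{S(t)\bu_0-\bk-(\mu+t)\bff_K-\bU}\to0\qquad\text{as }t\to\infty.
\label{conv}
\end{align}
If $\nu$ and $\bff$ are smooth, the left-hand side of \eqref{conv} is
at most $C/(1+t)$.
\end{teor}

\begin{osse}[The attractor modulo Killing fields]
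The emptiness of the attractor in \cite{PS} is due to the drift
$t\bff_K$ alone. Once the Killing component is discarded, every
trajectory converges to the same point $\bU$. No symmetry of $\nu$ or
$\bff$ is required.
\end{osse}

If $\bff_K=\boldsymbol 0$, each affine space $\bk+H$, $\bk\in\KK$, is
invariant and has a global attractor $\Att(\bk)$. The
$\sigma$-attractor of \cite[Section~3.4]{PS} is the union of the fibers
$\Att(\bk)$.

\begin{teor}[The ends of the $\sigma$-attractor]\label{thm:ends}
Let $\Gamma$ be admissible, $\bK$ a normalized Killing field, and
$\bff_K=\boldsymbol 0$. For all sufficiently large $|\Omega|$, the
fiber $\Att(\Omega\bK)$ is a single steady state $\Omega\bK+\bv_\Omega$,
which attracts bounded subsets of $\Omega\bK+H$ exponentially.
Moreover, $\bv_\Omega\to\bU$ in $V$ as $|\Omega|\to\infty$.
\end{teor}

\subsection{Necessity of the geometric conditions}\label{sec:sharp}

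\begin{teor}[Persistent instability]\label{thm:sharp}
Let $\bK$ be a normalized Killing field on $\Gamma$. Assume that
\begin{enumerate}
\item[(a)] $\Gamma$ has a flat band, or
\item[(b)] $\Gamma$ has genus zero and has a stationary wave.
\end{enumerate}
Then there are a smooth viscosity, with $\nu\equiv1$ in case
\emph{(a)}, and a smooth force $\bff\in H$ with the following
properties. For all large $|\Omega|$, the fiber $\Att(\Omega\bK)$
contains a linearly unstable steady state and is not a point. For the
force $\bff+\bK$, with $\bk=\boldsymbol 0$ and $R$ large, estimate
\eqref{sync} does not hold uniformly in $\mu$, for any $C,\gamma>0$.
\end{teor}

Together with Theorems \ref{thm:torque} and \ref{thm:ends}, this gives
the following.

\begin{coro}[Characterization in genus zero]\label{cor:iff}
For a surface of genus zero with $\KK\ne\{\boldsymbol 0\}$, the
following are equivalent.
\begin{enumerate}
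\item $\Gamma$ is admissible.
\item The uniform estimate \eqref{sync} holds for all $\nu$ and all
$\bff$ with $\bff_K\neq\boldsymbol 0$.
\item For all $\nu$ and all $\bff\in H$, the fiber $\Att(\Omega\bK)$ is
a point when $|\Omega|$ is large.
\end{enumerate}
\end{coro}

\begin{osse}[Genus one]
One class of surfaces with Killing fields is not decided here: tori
which have a stationary wave and no flat band.
\end{osse}

\subsection{Rotating surfaces}\label{sec:cor}

We now add a Coriolis force, replacing $\bff$ in \eqref{ns} by
\begin{equation}\label{cor}
\bff-\Omega\,\chi J\bu,\qquad\Omega\in\R,\quad\chi\in W^{1,\infty}(\Gamma).
\end{equation}
This force is covered by the well-posedness theory of \cite{PS}. If
$\Gamma$ rotates about the unit vector $\boldsymbol\ell\in\R^3$, then
$\chi=2\bn\cdot\boldsymbol\ell$.

\begin{teor}[Fast rotation]\label{thm:coriolis}
Let $\Gamma$ be any surface and assume $\grad\chi\ne\boldsymbol 0$
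almost everywhere. If $\KK\neq\{\boldsymbol 0\}$, assume also that
$\bff_K=\boldsymbol 0$ and that $\bP_0(\chi J\bk)\in\KK$ for all
$\bk\in\KK$. Then $H$ is invariant for the equation with force
\eqref{cor}. For all sufficiently large $|\Omega|$, its global
attractor in $H$ is a single steady state $\bv_\Omega$, which attracts
bounded sets exponentially. As $|\Omega|\to\infty$, $\bv_\Omega$
converges in $V$ to the solution of \eqref{profile} in the space of
geostrophic flows
\[
\NN=\{\bph\in V:\ \bP_0(\chi J\bph)=\boldsymbol 0\}.
\]
\end{teor}

\begin{osse}[Examples]
On a real-analytic surface, $\bn\cdot\boldsymbol\ell$ is analytic and
not constant. The theorem thus applies, with $H=\Lts$, to every
real-analytic surface without Killing fields, rotating about any axis.
This includes all real-analytic surfaces of genus at least two. It also
applies to a surface of revolution with $\kappa\neq0$ almost
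everywhere, rotating about its own axis. Indeed, then $\chi=\pm2r'$,
and $\bP_0(2r'J\bk)=-\partial_\theta\bk\in\KK$ by \eqref{LK}, since
$L_{\bK}\bk=\boldsymbol 0$.
\end{osse}

\subsection{The three-sphere}\label{sec:S3}

A Killing field on $\Sp^3$ is given by a skew-symmetric $4\times4$
matrix. In suitable coordinates it equals
$c_1\partial_{\theta_1}+c_2\partial_{\theta_2}$, where
$\theta_1,\theta_2$ are the polar angles in two orthogonal planes. We
call it \emph{irrational} if $c_1,c_2$ are linearly independent over
$\mathbb Q$. The remaining Killing fields lie in countably many proper
algebraic subsets of $\KK$. Hence $\bff_K$ is irrational for a residual
set of forces, and for Lebesgue-almost every value of $\bff_K$.
Leray--Hopf solutions of \eqref{ns}--\eqref{ns2} are understood through
\eqref{split} and \eqref{ei}.

\begin{teor}[Eventual regularity and convergence]\label{thm:S3}
Let $\Gamma=\Sp^3$ and let $\bff_K$ be irrational. Let $\bU$ solve
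\eqref{profile}, where $\NN$ is the space of fields in $V$ which are
invariant under the rotations in $\theta_1$ and $\theta_2$. Then, for
every Leray--Hopf solution $\bu$, there is $T>0$ such that
\[
\bu_{NK}\in L^\infty(T,\infty;\boldsymbol H^1(\Sp^3))\cap
L^2_{\rm loc}([T,\infty);\boldsymbol H^2(\Sp^3)),
\]
and $\norm{\bu_{NK}(t)-\bU}\to0$ as $t\to\infty$.
\end{teor}

No claim is made about singularities before time $T$.

\section{The criterion: Proofs of Section \ref{sec:crit}}\label{pf:crit}

\subsection{Averaged energy exchange}
The following lemma is the key step. It turns the condition \eqref{NE}
on single eigenvectors into an estimate for arbitrary solutions.

\begin{lemm}\label{lem:avg}
Assume \eqref{NE}, and let $\bU\in\NN$ and $\delta>0$. There is
$\Omega_\delta$ with the following property. Let $I$ be an interval of
length at most one on which $|\Omega|\ge\Omega_\delta$ and
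$|\Omega'|\le1$. Let $\bw\in L^\infty(I;H)\cap L^2(I;V)$ be such that
$\bh:=\partial_t\bw+\Omega L\bw\in L^1(I;V')$. Then
\[
\Big|\int_Ib(\bw,\bU,\bw)\Big|\le\delta\Big(\norm\bw^2_{L^\infty(I;H)}
+\norm\bw^2_{L^2(I;V)}+\norm\bh^2_{L^1(I;V')}\Big).
\]
\end{lemm}

\begin{proof}
Put $Q(\bw):=b(\bw,\bU,\bw)$. If the claim fails, there are
$I_n,\Omega_n,\bw_n,\bh_n$ such that $\min|\Omega_n|\to\infty$, the sum
in parentheses equals one, and $|\int_{I_n}Q(\bw_n)|>\delta$. Define
nonnegative symmetric operators $\mathcal R_n$ on $H$ by
\[
(\mathcal R_n\bx,\by):=\int_{I_n}(\bw_n,\bx)(\bw_n,\by).
\]
Along a subsequence, $\mathcal R_n\to\mathcal R$ in the weak operator
topology. Let $(\bph_j)$ be an orthonormal basis of $H$ with
$A\bph_j=\lambda_j\bph_j$. We have
$\sum_j\lambda_j(\mathcal R_n\bph_j,\bph_j)=\int_{I_n}\norm{\bw_n}_V^2\le1$,
and by Fatou's lemma the same bound holds for $\mathcal R$. So
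$\mathcal R$ is of trace class,
$\mathcal R=\sum_kp_k(\cdot,\be_k)\be_k$ with $p_k>0$ and $(\be_k)$
orthonormal, and
\begin{equation}\label{trace}
\sum_kp_k\norm{\be_k}_V^2=\sum_j\lambda_j(\mathcal R\bph_j,\bph_j)\le1 .
\end{equation}
In particular, the eigenspace $E$ of any positive eigenvalue $p$ of
$\mathcal R$ is a finite-dimensional subspace of $V$.

For $\bx,\by\in V$, the function $F_n:=(\bw_n,\bx)(\bw_n,\by)$ is
uniformly bounded and
\[
F_n'=\Omega_n\big[(\bw_n,L\bx)(\bw_n,\by)+(\bw_n,\bx)(\bw_n,L\by)\big]
+\langle\bh_n,\bx\rangle(\bw_n,\by)+(\bw_n,\bx)\langle\bh_n,\by\rangle .
\]
We divide by $\Omega_n$ and integrate over $I_n$. Integration by parts
gives $\int_{I_n}F_n'/\Omega_n\to0$, and the terms containing $\bh_n$
tend to zero too. Hence
\[
(\mathcal RL\bx,\by)+(\mathcal R\bx,L\by)=0\qquad\forall\bx,\by\in V .
\]
For $\bx\in E$ this reads $\mathcal RL\bx=pL\bx$. Thus $L$ maps $E$
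into itself. As $L$ is skew-symmetric, $E_{\mathbb C}$ has an
orthonormal basis of eigenvectors of $L$. The trace of $Q$ on $E$ is
the sum of $Q(\re\be)+Q(\operatorname{Im}\be)=\re b(\be,\bU,\bar\be)$
over this basis, and it vanishes by \eqref{NE}. Summing over all
eigenspaces,
\begin{equation}\label{zero}
\sum_kp_kQ(\be_k)=0,
\end{equation}
where the series converges absolutely by \eqref{trace}.

Let $\Pi_N$ be the projection on the span of $\bph_1,\dots,\bph_N$. By
\eqref{tri} and the compactness of $V\subset\boldsymbol L^4(\Gamma)$,
there are $\epsilon_N\to0$ with
$|Q(\bw)-Q(\Pi_N\bw)|\le\epsilon_N\norm\bw_V^2$ on $V$. For fixed $N$,
\[
\int_{I_n}Q(\Pi_N\bw_n)
=\sum_{i,j\le N}b(\bph_i,\bU,\bph_j)(\mathcal R_n\bph_i,\bph_j)
\to\sum_kp_kQ(\Pi_N\be_k).
\]
By \eqref{trace} and \eqref{zero}, the limit has modulus at most
$\epsilon_N$. So $\limsup_n|\int_{I_n}Q(\bw_n)|\le2\epsilon_N$ for
every $N$, a contradiction.
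\end{proof}

\subsection{An iteration lemma}
Set $q:=(1+\lambda_1)^{-1}$ and $\delta_0:=(1-q)/8$, and define
$\gamma>0$ by $e^{-2\gamma}=(1+q)/2$.

\begin{lemm}\label{lem:it}
Let $\bw\in L^2_{\rm loc}([t_0,\infty);V)$ be weakly continuous in $H$,
and let $\eta\ge0$. Assume that, for almost every $s$ and all $\tau,t$
with $t_0\le\tau\le s\le t\le\tau+1$,
\[
\norm{\bw(t)}^2+\int_s^t\norm\bw_V^2
\le\norm{\bw(s)}^2+\delta_0\norm\bw_{X(\tau)}^2+\eta^2 .
\]
Then $\norm\bw_{X(t)}\le C_0(e^{-\gamma(t-t_0)}\norm\bw_{X(t_0)}+\eta)$
for all $t\ge t_0$, with $C_0=C_0(\lambda_1)$.
\end{lemm}

\begin{proof}
Let $\tau$ be one of the permitted values of $s$, and put
$E:=\delta_0\norm\bw^2_{X(\tau)}+\eta^2$. Taking $s=\tau$ gives
$\norm\bw^2_{X(\tau)}\le2\norm{\bw(\tau)}^2+2E$, whence
\begin{equation}\label{win}
\norm\bw^2_{X(\tau)}\le4\big(\norm{\bw(\tau)}^2+\eta^2\big).
\end{equation}
Taking $t=\tau+1$ gives $\norm{\bw(s)}^2\ge\norm{\bw(\tau+1)}^2-E$ for
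almost every $s\in[\tau,\tau+1]$. We insert this into the inequality
with $s=\tau$ and $t=\tau+1$, using
$\norm\bw_V^2\ge\lambda_1\norm\bw^2$. This yields
\[
\norm{\bw(\tau+1)}^2\le q\norm{\bw(\tau)}^2+E
\le e^{-2\gamma}\norm{\bw(\tau)}^2+2\eta^2 .
\]
Choose $\tau_0\in[t_0,t_0+1]$ such that all the times $\tau_0+j$,
$j=0,1,\dots$, are permitted. Iteration and \eqref{win} give the claim
at these times. Every interval $[t,t+1]$ with $t\geq t_0$ is covered by
two of the intervals $[t_0,t_0+1]$ and $[\tau_0+j,\tau_0+j+1]$, so the
claim holds for all $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Constants $C$ may depend on $\Gamma,\nu,\bff,L,M$, but not on $\Omega$
or $R$.

\subsubsection{Bounds for arbitrary $\Omega$}
By \eqref{ei} and Young's inequality, Lemma \ref{lem:it} applies to
$\bv$ with $\eta=\norm\bff_{V'}$. Hence
\begin{equation}\label{absorb}
\norm\bv_{X(t)}\le C\big(e^{-\gamma t}\norm{\bv(0)}+\norm\bff\big).
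\end{equation}
So there are $R_*$, independent of $R$, and $T_R$ such that
$\norm\bv_{X(t)}\le R_*$ for $t\ge T_R$.

On a surface, the difference $\bd:=\bv_1-\bv_2$ solves
\begin{equation}\label{diff}
\partial_t\bd+\Omega L\bd+M\bd+A\bd+B(\bv_1,\bd)+B(\bd,\bv_2)=\boldsymbol 0,
\end{equation}
and we have
\begin{equation}\label{diffen}
\frac12\frac d{dt}\norm\bd^2+\norm\bd_V^2=-b(\bd,\bv_2,\bd),\qquad
|b(\bd,\bx,\bd)|\le C\norm\bd\norm\bd_V\norm\bx_V ,
\end{equation}
the latter by Ladyzhenskaya's inequality. Gronwall's lemma and
\eqref{absorb} give
\begin{equation}\label{lip}
\norm\bd_{X(t)}\le C_{R,T}\norm{\bd(0)}\qquad\forall t\in[0,T].
\end{equation}
Both \eqref{absorb} and \eqref{lip} hold uniformly over all functions
$\Omega$.

\subsubsection{The function $\rho$}
Let $\bph\in\NN$. Condition \eqref{NE} with $\be=\bU$ gives
$b(\bU,\bU,\bph)=-b(\bU,\bph,\bU)=0$. With \eqref{profile} and the
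assumption on $M$, this shows that $\bg$ vanishes on $\NN$. By
skew-symmetry, $\NN$ is the annihilator of $L(V)\subset V'$. By the
Hahn--Banach theorem, $\bg$ lies in the closure of $L(V)$ in $V'$.
Hence $\rho(\Omega_1)$ decreases to zero.

\subsubsection{Proof of \emph{(1)}}
Let $\Omega_1\ge1$ and take $\by\in V$ such that
\[
\eta:=\norm{\bg-L\by}_{V'}+\norm\by_V/\Omega_1\le1 .
\]
We use the corrector $\bz(t):=\by/\Omega(t)$, which satisfies
$\norm\bz_V\le\eta$ and $\norm{\partial_t\bz}_V\le\eta$. The field
$\bw:=\bv-\bU-\bz$ solves
\begin{equation}\label{weq}
\partial_t\bw+\Omega L\bw+M\bw+A\bw+B(\bv,\bw)+B(\bw,\bU+\bz)=\bres,
\end{equation}
where
\[
\bres:=\bg-L\by-\partial_t\bz-M\bz-A\bz-B(\bU,\bz)-B(\bz,\bU+\bz),
\qquad\norm\bres_{V'}\le C\eta .
\]
Since $\bU+\bz\in C^1([0,\infty);V)$, it can be used as a test function
in \eqref{abs}, also in dimension three. Expanding $\norm\bw^2$ and
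using \eqref{ei} for the term $\norm\bv^2$, we obtain
\[
\norm{\bw(t)}^2+2\int_s^t\norm\bw_V^2\le\norm{\bw(s)}^2
-2\int_s^tb(\bw,\bU+\bz,\bw)+2\int_s^t\langle\bres,\bw\rangle
\]
for the same $s,t$ as in \eqref{ei}.

Let $T_R\le\tau\le s\le t\le\tau+1$. By \eqref{weq}, \eqref{tri}, and
$\norm\bv_{X(\tau)}\le R_*$,
\[
\norm{\partial_t\bw+\Omega L\bw}_{L^1(s,t;V')}\le C(\norm\bw_{X(\tau)}+\eta).
\]
We estimate the integral of $b(\bw,\bU,\bw)$ by Lemma \ref{lem:avg},
with $\delta\le1$, and use $|b(\bw,\bz,\bw)|\le C\eta\norm\bw_V^2$. If
$\Omega_1\ge\Omega_\delta$, this gives
\[
\norm{\bw(t)}^2+\int_s^t\norm\bw_V^2
\le\norm{\bw(s)}^2+C(\delta+\eta)\norm\bw^2_{X(\tau)}+C\eta^2 .
\]
Fix $\delta,\eta_*\in(0,1]$ with $C(\delta+\eta_*)\le\delta_0$. Then
fix $\Omega_*\ge\max\{1,\Omega_\delta\}$ with $\rho(\Omega_*)<\eta_*$.
For $\Omega_1\ge\Omega_*$, Lemma \ref{lem:it} applies whenever
$\eta\le\eta_*$. Taking the infimum over such $\by$, we get
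\begin{equation}\label{close}
\norm{\bv-\bU}_{X(t)}\le C\big(e^{-\gamma(t-T_R)}+\rho(\Omega_1)\big)
\qquad\forall t\ge T_R .
\end{equation}
Together with \eqref{absorb}, this proves (1).

\subsubsection{Proof of \emph{(2)} and \emph{(3)}}
For $\tau\ge T_R$, equation \eqref{diff} gives
\[
\norm{\partial_t\bd+\Omega L\bd}_{L^1(\tau,\tau+1;V')}\le C\norm\bd_{X(\tau)} .
\]
We write $\bv_2=\bU+(\bv_2-\bU)$ in \eqref{diffen} and apply Lemma
\ref{lem:avg}. For $\tau\le s\le t\le\tau+1$,
\[
\norm{\bd(t)}^2+\int_s^t\norm\bd_V^2\le\norm{\bd(s)}^2
+C\big(\delta+\norm{\bv_2-\bU}_{X(\tau)}\big)\norm\bd^2_{X(\tau)} .
\]
We decrease $\delta$ and increase $\Omega_*$, independently of $R$. By
\eqref{close}, the coefficient of the last term is then at most
$\delta_0$ for $\tau\ge T_R+C$. Lemma \ref{lem:it} with $\eta=0$ and
\eqref{lip} prove (2).

For constant $\Omega$, apply (2) to $\bv$ and $\bv(\cdot+h)$,
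$h\in[0,1]$. It follows that $\bv(t)$ converges in $H$. The limit is
fixed by the semigroup, so it is a steady state $\bv_\Omega\in V$.
Uniqueness and exponential attraction follow from (2). Letting
$t\to\infty$ in \eqref{close} gives
$\norm{\bv_\Omega-\bU}_V\le C\rho(|\Omega|)$. \qed

\section{Surfaces with Killing fields: Proofs of Section \ref{sec:kill}}
\label{pf:kill}

\subsection{The kernel and the eigenvectors of $L_{\bK}$}

\begin{lemm}\label{lem:ker}
The rotation-invariant elements of $\NN=\ker L_{\bK}$ are the zonal
fields in $V$, subject to \eqref{constr} in genus one. If $\Gamma$ is
admissible, $\NN$ has no other elements and $L_{\bK}$ satisfies
\eqref{NE}.
\end{lemm}

\begin{proof}
An invariant divergence-free field has the form
$\bv=\alpha(s)\bK+(c/r)\bt_s$ with $c\in\R$. By \eqref{LK},
$\curl L_{\bK}\bv=-2c\kappa$, so $\bv\in\NN$ requires $c=0$. Next,
$L_{\bK}(\alpha\bK)=-2\bP_0(rr'\alpha\,\bt_s)$ vanishes if and only if
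$rr'\alpha\,ds$ is exact. This is automatic in genus zero and is
\eqref{constr} in genus one. If $\bv\in\NN$, then
$\bv-\langle\bv\rangle$ is zero or a stationary wave. So all elements
of $\NN$ are invariant when $\Gamma$ is admissible.

Let $L_{\bK}\be=i\sigma\be$ and $\bph=\alpha\bK\in\NN$. The Fourier
components of $\be$ in $\theta$ solve the same equation. As $\bph$ is
invariant, $b(\be,\bph,\bar\be)$ is the sum of their separate
contributions. We may thus assume that $\be$ has a wave number $m$. By
\eqref{exch} and \eqref{LK},
\[
\re b(\be,\bph,\bar\be)=-\int_\Gamma r\alpha\,\re(\omega_{\be}\bar e_s),
\qquad i(\sigma-m)\,\omega_{\be}=2r''e_s .
\]
If $\sigma\ne m$, then $\omega_{\be}\bar e_s$ is purely imaginary. If
$\sigma=m$, then $\kappa e_s=0$. An $H^1$ field with a single wave
number is continuous away from the poles, and $\{\kappa\ne0\}$ is
dense. Hence $e_s=0$. In both cases \eqref{NE} holds.
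\end{proof}

\subsection{Proof of Theorems \ref{thm:torque} and \ref{thm:ends}}
Theorem \ref{thm:ends} is Theorem \ref{thm:crit}(3) with $L=L_{\bK}$
and $M=0$.

In the setting of Theorem \ref{thm:torque}, equation \eqref{split} is
\eqref{abs} with
\[
L=L_{\bff_K},\qquad M=L_{\bk},\qquad\Omega(t)=\mu+t ,
\]
and force $\bff_{NK}$. Condition \eqref{NE} holds by Lemma
\ref{lem:ker}. For invariant $\bph,\bph'$, the number
$(L_{\bk}\bph,\bph')$ does not change if $\bk$ is replaced by
$\langle\bk\rangle$. This Killing field commutes with $\bK$ and is
therefore a multiple of $\bK$. Hence $(M\bph,\bph')=0$ on $\NN$.

To prove \eqref{sync}, use \eqref{lip} on $[0,\Omega_*]$ and Theorem
\ref{thm:crit}(2) from time $\Omega_*$ onward. This is legitimate
because \eqref{absorb} bounds $\bv$ uniformly in time and in $\mu$.
Similarly, for $t\ge2\Omega_*$, Theorem \ref{thm:crit}(1) started at
time $t/2$ gives
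\[
\norm{\bv(t)-\bU}\le C\big(e^{-\gamma t/2}+\rho(t/2)\big).
\]
This proves \eqref{conv}.

Now let $\nu$ and $\bff$ be smooth. The rate $C/(1+t)$ follows once we
show that $\bg\in L_{\bK}(V)$. Let $V_0$ and $H_0$ be the invariant
parts of $V$ and $H$, and let $V^\sharp$ consist of the fields in $V$
with zero average. In genus zero $\NN=V_0$. In genus one, $\NN$ is the
subspace of $V_0$ orthogonal to the two smooth fields $\bt_s/r$ and
$(r'/r^2)\bK$. On invariant fields, $\nu$ can be replaced by
$\langle\nu\rangle$ in the form $a$. Therefore $\bU$ solves the Stokes
system on $\Gamma$ with the smooth viscosity $\langle\nu\rangle$ and
with a smooth right-hand side, namely $\langle\bff_{NK}\rangle$ plus,
in genus one, a combination of these two fields. By elliptic
regularity, $\bU$ is smooth. So $\bg$ is a smooth element of $V$
orthogonal to $\NN$.

The operator $T:=\bP_0(2r'J\,\cdot)$ gains one derivative by
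\eqref{lamb}, so it is compact on $V^\sharp$. The inverse of
$\partial_\theta$ is bounded on $V^\sharp$, and
$L_{\bK}=\partial_\theta(I+\partial_\theta^{-1}T)$ there. As there are
no stationary waves, $I+\partial_\theta^{-1}T$ is injective, hence
invertible. Thus $\bg-\langle\bg\rangle\in L_{\bK}(V^\sharp)$.

Finally, let $n\le2$ be the codimension of $\NN$ in $V_0$. The space
$L_{\bK}(V_0)$ has dimension $n$ and lies in the orthogonal complement
of $\NN$ in $H_0$. This complement has dimension at most $n$, because
$V_0$ is dense in $H_0$. The two spaces coincide, and so
$\langle\bg\rangle\in L_{\bK}(V_0)$. \qed

\subsection{Proof of Proposition \ref{prop:ex}}
We may assume that $\Gamma$ is not a round sphere. Then $r$ is the
distance from the axis, and $|r'|\le1$. By \eqref{wave}, a stationary
wave with wave number $m$ yields a real $\psi\not\equiv0$, periodic or
vanishing at the poles, with
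\begin{equation}\label{ode}
\mathcal T_m\psi:=-(r\psi')'+\frac{m^2}r\psi+2r''\psi=0 .
\end{equation}
After an integration by parts, the quadratic form of $\mathcal T_m$ is
\[
Q_m(\psi)=\int_0^{s_0}\Big(r\psi'^2+\frac{m^2}r\psi^2-4r'\psi\psi'\Big)ds .
\]
For $|m|\ge2$ the integrand is nonnegative, and it is positive where
$|\psi|$ is maximal. So \eqref{ode} forces $|m|=1$.

On a spheroid or a circular torus, the meridian consists of two arcs on
which $r$ is monotone. They start at the point $s_e$ where $r$ is
maximal. Let $\psi(s_e)=0$. On the arc $(s_e,s_1)$ where $r$ decreases,
we have $|r'+\frac12|<\frac12$ almost everywhere. The contribution of
this arc to $Q_1(\psi)$ is
\[
\int_{s_e}^{s_1}\Big(r\psi'^2+\frac{\psi^2}r
-4\big(r'+\tfrac12\big)\psi\psi'\Big)ds+\psi(s_1)^2 ,
\]
which is positive unless $\psi$ vanishes on the arc. The other arc is
symmetric. So $Q_1$ is positive on a subspace of codimension one, and
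the second eigenvalue of $\mathcal T_1$ is positive. It remains to see
that the first eigenvalue is not zero.

On the torus $r=R_0+r_0\cos(s/r_0)$, we have
$Q_1(r)=\int r(1-3r'^2)\,ds=-\pi r_0R_0<0$. On a spheroid, let
$\kappa_1$ and $\kappa_2$ be the principal curvatures along meridians
and parallels. Then
\[
\mathcal T_1r=1-r'^2+rr''=r^2\kappa_2(\kappa_2-\kappa_1).
\]
This function has a strict sign, since the poles are the only umbilics.
A positive first eigenfunction $\psi$ with eigenvalue zero would give
$\int\psi\,\mathcal T_1r\,ds=0$, which is impossible. \qed

\section{Necessity of the geometric conditions: Proofs of Section
\ref{sec:sharp}}\label{pf:sharp}

Under the assumptions of Theorem \ref{thm:sharp}, $\Gamma$ is not a
round sphere, so $\KK=\R\bK$.

\subsection{Reduction to a resonant eigenvalue problem}
For a smooth field $\bU$ and $\sigma\in\R$, put
\[
D_{\bU}\be:=B(\bU,\be)+B(\be,\bU),\qquad
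\mathcal V_\sigma:=\{\be\in V_{\mathbb C}:\ L_{\bK}\be=i\sigma\be\}.
\]

\begin{lemm}\label{lem:red}
Let $\nu$ and $\bU\in\ker L_{\bK}$ be smooth. Suppose that there are
$\sigma\in\R$, $\lambda\in\mathbb C$ with $\re\lambda>0$, and a nonzero
$\be\in\mathcal V_\sigma$ such that
\begin{equation}\label{evp}
\lambda(\be,\bph)+a(\be,\bph)+(D_{\bU}\be,\bph)=0
\qquad\forall\bph\in\mathcal V_\sigma .
\end{equation}
Then the conclusions of Theorem \ref{thm:sharp} hold for
$\bff:=A\bU+B(\bU,\bU)$.
\end{lemm}

\begin{proof}
The force $\bff$ is smooth and belongs to $H$. By \eqref{split},
$\Omega\bK+\bU$ is a steady state for every $\Omega$. For $\re\zeta>0$,
the Lax--Milgram lemma defines
\[
R_\Omega(\zeta):=\big(\zeta+A+\Omega(L_{\bK}-i\sigma)\big)^{-1}:
V_{\mathbb C}'\to V_{\mathbb C},
\]
which is analytic in $\zeta$ and has norm at most one. Given $\bh$, the
fields $\bx_\Omega:=R_\Omega(\zeta)\bh$ are bounded in $V_{\mathbb C}$,
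and $(L_{\bK}-i\sigma)\bx_\Omega\to\boldsymbol 0$ in $V_{\mathbb C}'$
as $|\Omega|\to\infty$. The term containing $\Omega$ vanishes when
tested with elements of $\mathcal V_\sigma$. So $\bx_\Omega$ converges
weakly to the solution $\bx=:R_\infty(\zeta)\bh\in\mathcal V_\sigma$ of
\[
\zeta(\bx,\bph)+a(\bx,\bph)=\langle\bh,\bph\rangle
\qquad\forall\bph\in\mathcal V_\sigma .
\]
The identity
$\re\zeta\norm{\bx_\Omega}^2+\norm{\bx_\Omega}_V^2=\re\langle\bh,\bx_\Omega\rangle$
and its analogue for $\bx$ show that the convergence is strong.

The operator $D_{\bU}$ is bounded from $V$ to $H$, hence compact from
$V$ to $V'$. Therefore $R_\Omega(\zeta)D_{\bU}\to R_\infty(\zeta)D_{\bU}$
in operator norm. By \eqref{evp}, $I+R_\infty(\lambda)D_{\bU}$ is not
injective. On the other hand, $I+R_\infty(\zeta)D_{\bU}$ is injective
for large real $\zeta$, since $|\re(D_{\bU}\bx,\bx)|\le C\norm\bx^2$.
By Lemma \ref{lem:app}, the linearization
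$-(\Omega L_{\bK}+A+D_{\bU})$ has an eigenvalue
$\lambda_\Omega-i\sigma\Omega$ with $\lambda_\Omega\to\lambda$. For
large $|\Omega|$ the steady state is thus linearly unstable. Then a
nonconstant solution converges to it as $t\to-\infty$; see the proof of
\cite[Theorem~5.1.3]{Henry}. This is a bounded complete trajectory, so
it lies in $\Att(\Omega\bK)$.

For the force $\bff+\bK$, the field $(\mu+t)\bK+\bU$ is a solution.
Suppose that \eqref{sync} holds uniformly in $\mu$, with
$\bk=\boldsymbol 0$ and $R>\norm\bU$. We differentiate it with respect
to the initial datum, which is possible by the usual two-dimensional
argument \cite[Chapter~VI]{Temam}. The solution $\bd_\mu$ of the
linearized equation with $\bd_\mu(0)=\be$ then satisfies
$\norm{\bd_\mu(t)}\le C\norm\be$ for all $t,\mu\ge0$. The field
$\bx_\mu:=e^{i\sigma(\mu t+t^2/2)}\bd_\mu$ solves
\[
\partial_t\bx_\mu+(\mu+t)(L_{\bK}-i\sigma)\bx_\mu+A\bx_\mu+D_{\bU}\bx_\mu
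=\boldsymbol 0,\qquad\bx_\mu(0)=\be ,
\]
and is bounded in $L^2(0,T;V_{\mathbb C})$ for every $T$. Let $\bx$ be
a weak limit as $\mu\to\infty$. Dividing the equation by $\mu$ shows
that $\bx$ takes values in $\mathcal V_\sigma$. Testing with
$\bph\in\mathcal V_\sigma$ gives
\[
\frac d{dt}(\bx,\bph)+a(\bx,\bph)+(D_{\bU}\bx,\bph)=0,\qquad\bx(0)=\be .
\]
By uniqueness, $\bx(t)=e^{\lambda t}\be$. This contradicts
$\norm{\bx(t)}\le C\norm\be$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}: flat bands}
For the perturbations carried along by the rotation, a flat band acts
as a channel with no-slip walls. We place in it an unstable shear layer
of Rayleigh's type; see \cite[Chapter~4]{DR}.

Let $\nu\equiv1$, and let $I$ be a maximal open interval on which
$r''=0$. Let $m\ge1$ be an integer, to be chosen below, and take
$\sigma=m$. By \eqref{LK}, a field
$J\grad(\psi e^{im\theta})\in V_{\mathbb C}$ lies in $\mathcal V_m$ if
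and only if $\kappa\psi=0$. Then $\psi=\psi'=0$ at each endpoint of $I$
other than a pole, because $\psi$ is $C^1$ and such an endpoint is a
limit of points where $\kappa\ne0$. So the restriction of the field to
$\{s\in I\}$, extended by zero, belongs to
\[
Y:=\{\be\in V_{\mathbb C}:\ \be\text{ has wave number }m
\text{ and vanishes for }s\notin\bar I\}\subset\mathcal V_m .
\]
For zonal $\bU$, the forms in \eqref{evp} are local and do not couple
different wave numbers. It is therefore enough to solve \eqref{evp}
with $Y$ in place of $\mathcal V_m$.

Let $Z$ be the closure of $Y$ in $L^2$. It corresponds to the
completion of $C_c^\infty(I)$ with respect to
\[
\mathcal E(\psi):=\int_I\Big(r|\psi'|^2+\frac{m^2}r|\psi|^2\Big)ds
\ge m\sup_I|\psi|^2 .
\]
For $\bU=\alpha\bK$ and $\be$ with wave number $m$,
\begin{equation}\label{lin}
(\bU\cdot\grad)\be+(\be\cdot\grad)\bU
=\big(im\alpha\,\be+2\alpha r'J\be\big)+\alpha'e_s\bK .
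\end{equation}
Let $S_\alpha$ and $C_\alpha$ be the operators on $Z$ obtained by
projecting the two summands orthogonally on $Z$. Then $S_\alpha$ is
bounded and skew-adjoint. Since $|e_s\bK|=m|\psi|$, the operator
$C_\alpha$ is compact for Lipschitz $\alpha$. Both depend continuously,
in operator norm, on $\alpha\in H^1(I)$.

\subsubsection{An inviscid instability}
Take $s_1<s_2$ in $I$. Define $\alpha=0$ for $s\le s_1$,
$\alpha(s)=r(s)^{-2}\int_{s_1}^sr$ on $[s_1,s_2]$, and
$\alpha=\alpha_2:=\alpha(s_2)$ for $s\ge s_2$. As $r'$ is constant on
$I$, the vorticity $\omega_{\bU}=(r^2\alpha)'/r$ is piecewise constant.
Its jumps are $1$ at $s_1$ and $-c$ at $s_2$, where
$c:=r(s_1)^2/r(s_2)^2$. Taking the curl of \eqref{lin}, we see that
$(\lambda+S_\alpha+C_\alpha)\be=\boldsymbol 0$ follows from Rayleigh's
equation
\[
(\lambda+im\alpha)\,\omega_{\be}+e_s\,\omega_{\bU}'=0
\quad\text{in the sense of distributions on }I .
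\]
Let $G>0$ be the Green function of the form $\mathcal E$, and
$G_{jl}:=G(s_j,s_l)$. For $\psi=\xi_1G(\cdot,s_1)+\xi_2G(\cdot,s_2)$ we
have, omitting the factor $e^{im\theta}$,
\[
r\omega_{\be}=-\xi_1\delta_{s_1}-\xi_2\delta_{s_2},\qquad re_s=-im\psi .
\]
Rayleigh's equation becomes
\[
\lambda\xi=-im
\begin{pmatrix}G_{11}&G_{12}\\-cG_{12}&\alpha_2-cG_{22}\end{pmatrix}\xi .
\]
The difference $G_{11}+cG_{22}-\alpha_2$ of the diagonal entries is
positive for $s_2$ close to $s_1$, whatever $m$ is. Since
$G_{jj}=\mathcal E(G(\cdot,s_j))\ge mG_{jj}^2$, we have $G_{jj}\le1/m$.
So the difference is negative for a fixed $s_2>s_1$ if $m$ is large. We
fix such an $m$ and, by continuity, choose $s_2$ so that the diagonal
entries agree. Then $\lambda_0:=m\sqrt c\,G_{12}-imG_{11}$ is an
eigenvalue, and $\re\lambda_0>0$.

\subsubsection{Adding viscosity}
Choose smooth $\alpha_n\to\alpha$ in $H^1(I)$, constant near the ends
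of $I$. For $\re\zeta>0$ and $\bh\in Z$, let
$\bx_n=R_n(\zeta)\bh\in Y$ solve
\[
\big((\zeta+S_{\alpha_n})\bx_n,\bph\big)+\tfrac1na(\bx_n,\bph)=(\bh,\bph)
\qquad\forall\bph\in Y .
\]
Then $\re\zeta\norm{\bx_n}^2+\frac1n\norm{\bx_n}_V^2=\re(\bh,\bx_n)$.
Hence $\bx_n$ converges weakly in $Z$ to
$\bx:=(\zeta+S_\alpha)^{-1}\bh$. The convergence is strong, because
\[
\limsup_n\re\zeta\norm{\bx_n}^2\le\re(\bh,\bx)=\re\zeta\norm\bx^2 .
\]
So $R_n(\zeta)C_{\alpha_n}\to(\zeta+S_\alpha)^{-1}C_\alpha$ in operator
norm, and the limit is small for large real $\zeta$. By Lemma
\ref{lem:app}, there are $\lambda_n\to\lambda_0$ and nonzero
$\be_n=-R_n(\lambda_n)C_{\alpha_n}\be_n\in Y$. We fix $n$ with
$\re\lambda_n>0$. Then \eqref{evp} holds with $\be=\be_n$,
$\lambda=n\lambda_n$, and any smooth zonal field $\bU$ equal to
$n\alpha_n\bK$ on $I$.

We extend $n\alpha_n$ smoothly to $\Gamma$. In genus one, we arrange
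\eqref{constr} by modifying the extension on an interval where
$\kappa\ne0$ and $r'\ne0$. Finally, we subtract a multiple of $\bK$ to
have $\bU\in V$. This changes only $\operatorname{Im}\lambda$, as
$L_{\bK}=im$ on $\mathcal V_m$. By Lemma \ref{lem:ker},
$\bU\in\ker L_{\bK}$, and Lemma \ref{lem:red} concludes case (a).

\subsection{Proof of Theorem \ref{thm:sharp}: stationary waves}
Here a nonconstant viscosity couples the stationary wave to the zonal
flow. It plays a role similar to that of topography in the instability
found by Charney and DeVore \cite{CD}.

The solutions of \eqref{wave} are smooth and form a finite-dimensional
space. Let $m\ge1$ be the largest wave number occurring in it, and let
$\psi$ be the corresponding real solution of \eqref{ode}. It is unique
up to a factor, since $r$ times the Wronskian of two such solutions is
constant and vanishes at the poles. Put $\Psi_1:=\psi\cos m\theta$,
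$\Psi_2:=\psi\sin m\theta$, and
\[
\bW_j:=J\grad\Psi_j,\qquad\Theta:=r\psi'-r'\psi,\qquad
\nu:=1+\beta(s)\sin m\theta ,
\]
where $\beta\in C_c^\infty(0,s_0)$ and $|\beta|<1$. We take $\sigma=0$
and look for $\bU$ among the multiples of $\bW_1$. The forms in
\eqref{evp} are then invariant under the rotation by $2\pi/m$. So it
suffices to solve \eqref{evp} in the part of $\ker L_{\bK}$ fixed by
this rotation, which is
\[
\NN_m:=\{\alpha\bK\in V\}\oplus\operatorname{span}\{\bW_1,\bW_2\}.
\]
For $\bph\in\NN_m$, let $c_2(\bph)$ be the coefficient of $\bW_2$.

\subsubsection{The convective term}
By \eqref{lamb},
\[
(D_{\bW_1}\be,\bph)
=\int_\Gamma(\omega_{\bW_1}J\be+\omega_{\be}J\bW_1)\cdot\bph,
\qquad\omega_{\bW_j}=-2\kappa\Psi_j .
\]
Integration in $\theta$ gives zero if $\be$ and $\bph$ are both zonal
or both waves. If $\be=\bW_j$ and $\bph=\alpha\bK$, the integrand is
$2\kappa\alpha\,\partial_\theta(\Psi_1\Psi_j)$. If $\be=\alpha\bK$ and
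$\bph=\bW_1$, it is $-\kappa\alpha\,\partial_\theta(\Psi_1^2)$. Both
have integral zero. In the remaining case,
\[
(D_{\bW_1}(\alpha\bK),\bW_2)
=\pi m\int_0^{s_0}\Big(2r''\psi^2\alpha+\frac{(\psi^2)'(r^2\alpha)'}r\Big)ds
=2\pi m\int_0^{s_0}\psi\,\Theta\,\alpha'\,ds .
\]
Denote the last expression by $\Lambda(\be)$ when $\alpha\bK$ is the
zonal part of $\be$. We have shown that
\begin{equation}\label{rank1}
(D_{\bW_1}\be,\bph)=\Lambda(\be)\,c_2(\bph)\qquad\forall\be,\bph\in\NN_m .
\end{equation}

\subsubsection{The viscous term}
The tensor $\E(\alpha\bK)$ has zero diagonal and off-diagonal entry
$r\alpha'/2$. By \eqref{ode}, the off-diagonal entry of $\E(\bW_2)$ is
\[
\frac12\Big(r\Big(\frac{\psi'}r\Big)'+\frac{m^2\psi}{r^2}\Big)\sin m\theta
=\frac{\Theta'}r\sin m\theta ,
\]
and that of $\E(\bW_1)$ is $(\Theta'/r)\cos m\theta$. Therefore
$a(\alpha\bK,\bW_1)=0$ and
\[
a(\alpha\bK,\tilde\alpha\bK)=2\pi\int_0^{s_0}r^3\alpha'\tilde\alpha'\,ds,
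\qquad
a(\alpha\bK,\bW_2)=2\pi\int_0^{s_0}\beta r\,\Theta'\alpha'\,ds .
\]
For $\lambda\ge0$, let $\be_\lambda\in\NN_m$ solve
\begin{equation}\label{elam}
\lambda(\be_\lambda,\bph)+a(\be_\lambda,\bph)=c_2(\bph)
\qquad\forall\bph\in\NN_m .
\end{equation}
It depends continuously on $\lambda$, and
$c_2(\be_0)=\norm{\be_0}_V^2>0$. Testing with zonal fields shows that
the zonal part $\alpha_0\bK$ of $\be_0$ satisfies
$\alpha_0'=-c_2(\be_0)\beta\Theta'/r^2$. Hence
\[
\Lambda(\be_0)=-\pi m\,c_2(\be_0)\int_0^{s_0}
\beta\,\frac{\psi\,(\Theta^2)'}{r^2}\,ds .
\]

\subsubsection{Conclusion}
Suppose that $\Lambda(\be_0)=0$ for every $\beta$. The zeros of $\psi$
in $(0,s_0)$ are isolated, so $\Theta^2$ is constant. As $\Theta$
vanishes at the poles, $\Theta\equiv0$ and $\psi$ is a multiple of $r$.
Now \eqref{ode} reads $m^2-r'^2+rr''=0$, and evaluation at a pole gives
$m=1$. It follows that $\kappa=(1-r'^2)/r^2$ and
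\[
\kappa'=-2r'(1-r'^2+rr'')/r^3=0 .
\]
So $\Gamma$ is a round sphere, which was excluded.

We can thus choose $\beta$, and then a small $\lambda>0$, such that
$\Lambda(\be_\lambda)\ne0$. By \eqref{rank1} and \eqref{elam}, equation
\eqref{evp} holds with $\be=\be_\lambda$ and
$\bU=-\bW_1/\Lambda(\be_\lambda)$. Lemma \ref{lem:red} concludes case
(b). \qed

\section{Rotating surfaces: Proofs of Section \ref{sec:cor}}\label{pf:cor}

We prove Theorem \ref{thm:coriolis}. The operator
$L:=\bP_0(\chi J\,\cdot)$ is bounded and skew-symmetric on $\Lts$. It
preserves $\KK$ by assumption, and hence also $H$. The Killing
component solves $\partial_t\bu_K+\Omega L\bu_K=\boldsymbol 0$. So $H$
is invariant, and on $H$ the equation is \eqref{abs} with $M=0$. By
Theorem \ref{thm:crit}(3), it remains to check \eqref{NE}.

Let $L\bph=\boldsymbol 0$ and $L\be=i\sigma\be$. Taking curls and using
\eqref{lamb},
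\[
\bph\cdot\grad\chi=0,\qquad\be\cdot\grad\chi=i\sigma\omega_{\be}.
\]
Since $\grad\chi\ne\boldsymbol 0$ almost everywhere, the first identity
gives $\bph=\alpha J\grad\chi$ for a real measurable function $\alpha$.
Then, almost everywhere,
\[
\omega_{\be}\,J\bar\be\cdot\bph
=\alpha\,\omega_{\be}\,\bar\be\cdot\grad\chi
=-i\sigma\alpha|\omega_{\be}|^2 .
\]
This is purely imaginary, and \eqref{NE} follows from \eqref{exch}. \qed

\section{The three-sphere: Proofs of Section \ref{sec:S3}}\label{pf:S3}

We prove Theorem \ref{thm:S3}. On divergence-free fields of $\Sp^3$,
the operator $\curl$ is self-adjoint with compact inverse. Its
eigenvalues are the integers $\lambda$ with $|\lambda|\ge2$, and its
eigenspaces $E_\lambda$ satisfy $E_2\oplus E_{-2}=\KK$; see, e.g.,
\cite{Baer}. So $H$ is the orthogonal sum of the $E_\lambda$ with
$|\lambda|\ge3$. For divergence-free fields,
\begin{equation}\label{lamb3}
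\begin{gathered}
(\bv\cdot\grad)\bw+(\bw\cdot\grad)\bv
=\curl\bv\times\bw+\curl\bw\times\bv+\grad(\bv\cdot\bw),\\
\curl(\bv\times\bw)=[\bw,\bv].
\end{gathered}
\end{equation}
If $\bk\in\KK$, then $\curl\bk\in\KK$, and the bracket with a Killing
field commutes with $\curl$. Hence
\begin{equation}\label{L3}
L_{\bk}\bv=[\bk,\bv]-\lambda^{-1}[\curl\bk,\bv]\in E_\lambda
\qquad\forall\bv\in E_\lambda .
\end{equation}

\subsection{Convergence}
Write $\bff_K=c_1\partial_{\theta_1}+c_2\partial_{\theta_2}$. We orient
$\Sp^3$ so that $\partial_{\theta_1}\pm\partial_{\theta_2}\in E_{\pm2}$.
Then $\curl\partial_{\theta_1}=2\partial_{\theta_2}$ and
$\curl\partial_{\theta_2}=2\partial_{\theta_1}$. We decompose the
complexification of each $E_\lambda$ according to the wave vector
$m=(m_1,m_2)\in\mathbb Z^2$. By \eqref{L3}, $L:=L_{\bff_K}$ acts on
each piece as multiplication by $i\sigma(\lambda,m)$, where
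\[
\sigma(\lambda,m)=c_1m_1+c_2m_2-\frac2\lambda(c_1m_2+c_2m_1).
\]
Irrationality has two consequences. First, $\sigma(\lambda,m)=0$ means
$\lambda m_1=2m_2$ and $\lambda m_2=2m_1$, which for $|\lambda|\ge3$ is
equivalent to $m=0$. So $\ker L$ is the space $\NN$ of the statement.
Second, for $m\ne0$ we have $c_1m_2+c_2m_1\ne0$, so that
$\lambda\mapsto\sigma(\lambda,m)$ is injective.

We check \eqref{NE}. As in Lemma \ref{lem:ker}, we may assume that the
eigenvector $\be$ has a single wave vector $m$. By \eqref{lamb3},
\[
\re b(\be,\bph,\bar\be)=-\re\int_{\Sp^3}(\curl\be\times\bar\be)\cdot\bph .
\]
If $m\ne0$, then $\be$ lies in a single eigenspace of $\curl$, and
$\curl\be\times\bar\be=\lambda\,\be\times\bar\be$ is purely imaginary.
If $m=0$, the fields $\curl\be$, $\bar\be$, and $\bph$ are invariant
and divergence free. The normal component of such a field is constant
on each two-dimensional orbit, and its flux through the orbit vanishes.
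The three fields are therefore tangent to the orbits, and their triple
product is zero.

Let $M:=L_{\bk}$ with $\bk=\bu_K(0)$. For $\bph,\bph'\in\NN$, we may
replace $\bk$ in $(M\bph,\bph')$ by its average over both rotations.
This average is a combination of $\partial_{\theta_1}$ and
$\partial_{\theta_2}$, so $(M\bph,\bph')=0$ by \eqref{L3}.

Thus Theorem \ref{thm:crit}(1) applies to $\bv=\bu_{NK}$, with
$\Omega(t)=t$. We start it at a time in $[t/2,t/2+1]$ from which
\eqref{ei} holds, and recall \eqref{absorb}. This gives
\begin{equation}\label{conv3}
\norm{\bv-\bU}_{X(t)}\to0\qquad\text{as }t\to\infty .
\end{equation}

\subsection{Eventual regularity}
We first show that the local strong theory is uniform in the Killing
component. Consider Galerkin approximations of \eqref{split} in finite
sums of the spaces $E_\lambda$, and test with $\curl^2\bv$. By
\eqref{L3} and skew-symmetry, $(L_{\bk}\bv,\curl^2\bv)=0$ for every
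$\bk\in\KK$. Moreover, on $\Sp^3$,
\[
-2\bP_\Gamma\divg(\nu\,\E(\bv))=\nu(\curl^2\bv-4\bv)-2\E(\bv)\grad\nu ,
\]
and $|b(\bv,\bv,\curl^2\bv)|\le C\norm{\curl\bv}^{3/2}\norm{\curl^2\bv}^{3/2}$.
Young's inequality yields
\[
\frac d{dt}\norm{\curl\bv}^2+\nu_*\norm{\curl^2\bv}^2
\le C\big(1+\norm{\curl\bv}^2\big)^3 ,
\]
with $C$ independent of $\bu_K$. So there are $T_0,C_1>0$ with the
following property. Any datum with $\norm{\bv(t_1)}_V\le\norm\bU_V+1$,
at any time $t_1$, generates a strong solution on $[t_1,t_1+T_0]$ whose
norm in $L^\infty(\boldsymbol H^1)\cap L^2(\boldsymbol H^2)$ is at most
$C_1$.

Now let $\bv$ be the given Leray--Hopf solution. By \eqref{conv3},
every sufficiently late interval of length $T_0/2$ contains a time
$t_1$ from which \eqref{ei} holds and at which
$\norm{\bv(t_1)-\bU}_V\le1$. By weak--strong uniqueness \cite{Serrin},
whose energy proof is unaffected by the skew-symmetric term and by the
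variable viscosity, $\bv$ coincides with the strong solution on
$[t_1,t_1+T_0]$. These intervals cover a half-line $[T,\infty)$. \qed

\appendix

\section{A lemma on the persistence of eigenvalues}\label{app}

The following fact is standard. We include the short proof.

\begin{lemm}\label{lem:app}
Let $T_n(\zeta)$ and $T(\zeta)$ be compact operators on a complex
Hilbert space, depending analytically on $\zeta$ in the half-plane
$\re\zeta>0$. Assume that the $T_n$ are locally bounded, uniformly in
$n$, and that $T_n(\zeta)\to T(\zeta)$ in operator norm for every
$\zeta$. Assume also that $I+T(\zeta)$ is injective for some $\zeta$,
but not for $\zeta=\lambda$. Then there are $\lambda_n\to\lambda$ such
that $I+T_n(\lambda_n)$ is not injective for all large $n$.
\end{lemm}

\begin{proof}
By Vitali's theorem, the convergence is locally uniform. By the
analytic Fredholm theorem, $I+T$ is invertible on the boundary of every
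sufficiently small closed disc centered at $\lambda$. For large $n$,
the inverses $(I+T_n)^{-1}$ therefore exist and are uniformly bounded
on this circle. Suppose that, for infinitely many $n$, the operator
$I+T_n$ is injective, hence invertible, on the whole disc. The maximum
principle then bounds $(I+T_n(\lambda))^{-1}$ uniformly along these
$n$. In the limit, $I+T(\lambda)$ is injective, a contradiction.
\end{proof}

\end{document}
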